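\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\db}{\bar d}
\newcommand{\eps}{\varepsilon}

\title[Flat surfaces with prescribed flows]{Infinite type flat surfaces with prescribed flows in every direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which families of aperiodic measure-preserving flows occur, up to isomorphism, as the translation flows of a single flat surface of finite area. There are only two restrictions: the flow must depend continuously on the direction, and opposite directions must carry mutually inverse flows. In particular, every aperiodic flow is isomorphic to the translation flow of one surface in every direction $\theta\in[0,\pi)$. This extends a theorem of Lindsey and Trevi\~no, who realized ergodic aperiodic flows of finite entropy in one direction. As applications, we obtain surfaces which are mixing in every direction, and we show that the possible sets of ergodic directions are exactly the $G_\delta$ sets.
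\end{abstract}

\maketitle

\section{Introduction}

In this paper we construct flat surfaces of finite area whose translation flows are prescribed in all directions at once. On a compact surface these flows obey strong restrictions. Almost every direction is ergodic \cite{KMS}, no direction is mixing \cite{Katok}, and the directions of closed trajectories are dense \cite{Masur}. Lindsey and Trevi\~no \cite{LT} showed that in infinite genus the flow in one direction can be almost anything. Our aim is to find out what the flows in different directions must have in common.

\subsection{Statement of results}

By a \emph{flow} we mean a measurable, measure-preserving action of $\R$ on a non-atomic standard probability space. It is \emph{aperiodic} if its periodic and fixed points form a null set. Flows $\varphi^k$ on a space $(X,\lambda)$ \emph{converge} to $\varphi$ if $\lambda(\varphi^k_tE\,\triangle\,\varphi_tE)\to0$ for every $t$ and every measurable set $E$.

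We write $\psi^\theta$ for the unit speed translation flow of a flat surface in direction $\theta$. The surface is \emph{almost complete} if, for every $\theta$, the trajectory of almost every point is defined for all time.

The realization theorem of Lindsey and Trevi\~no \cite[Theorems 1.2 and 7.1]{LT} says that an ergodic aperiodic flow of finite entropy is isomorphic to the vertical flow of a flat surface made of two rectangles. We remove the assumptions of ergodicity and finite entropy, and we replace the vertical direction by all directions.

\begin{theorem}\label{thm:single}
For every aperiodic flow $\varphi$ there is an almost complete flat surface of area one on which $\psi^\theta$ is isomorphic to $\varphi$ for every $\theta\in[0,\pi)$.
\end{theorem}

The remaining directions necessarily carry the inverse flow. The surface is no longer made of two rectangles, and Remark \ref{rem:rectangles} shows that in general it cannot be. Theorem \ref{thm:single} follows from a characterization, which is our main result.

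\begin{theorem}\label{thm:main}
Let an aperiodic flow $\varphi^\theta$ be given for each $\theta\in\R/2\pi\Z$. The following are equivalent.
\begin{enumerate}
\item There is an almost complete flat surface of area one on which $\psi^\theta$ is isomorphic to $\varphi^\theta$ for every $\theta$.
\item The flows $\varphi^\theta$ can be replaced by isomorphic flows on $[0,1]$ so that $\theta\mapsto\varphi^\theta$ is continuous and $\varphi^{\theta+\pi}_t=\varphi^\theta_{-t}$.
\end{enumerate}
When they hold, the surface can be chosen to have infinite genus and one end, and to contain an embedded square of any given area less than one.
\end{theorem}

On any almost complete surface of area one, all but countably many directions are aperiodic (Lemma \ref{lem:necessary}). If a null set of directions may be ignored, then continuity is no longer needed.

\begin{theorem}\label{thm:ae}
Let $\varphi^\theta$, $\theta\in[0,\pi)$, be a Borel family of aperiodic flows on $[0,1]$, and let $\nu$ be a $\sigma$-finite Borel measure on $[0,\pi)$. There is an almost complete flat surface of area one on which $\psi^\theta$ is isomorphic to $\varphi^\theta$ for $\nu$-almost every $\theta$. In particular, arbitrary aperiodic flows can be prescribed on any countable subset of $[0,\pi)$.
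\end{theorem}

\begin{corollary}\label{cor:examples}
Among almost complete flat surfaces of area one:
\begin{itemize}
\item for each $h\in[0,\infty]$ there is one whose flow is mixing, with entropy $h$, in every direction;
\item a subset of $\R/\pi\Z$ is the set of ergodic directions of some surface if and only if it is a $G_\delta$ set.
\end{itemize}
\end{corollary}

For instance, there is a connected surface of finite area with no ergodic direction at all.

\subsection{Related work}

Arnoux, Ornstein and Weiss \cite{AOW} represented every aperiodic transformation by an exchange of infinitely many intervals. The realization theorem of \cite{LT} combines their construction with Rudolph's coding of flows \cite{Rudolph}. More recently, Gordillo \cite{Gordillo} gave explicit surfaces of finite area with mixing vertical flow, in answer to a conjecture of \cite{LT}. In these constructions the gluings are chosen with one direction in view. Criteria for ergodicity and unique ergodicity in finite area are found in \cite{Trevino1,LT,Trevino2}. In infinite area, surfaces which fail to be ergodic in almost every direction were found by Fr\k{a}czek and Ulcigrai \cite{FU}. We refer to \cite{DHV} for the general theory. We know of no earlier result which prescribes an arbitrary isomorphism type in all, or almost all, directions.

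Several classical ideas enter our proof. The statement was suggested by Falconer's ``digital sundial'' \cite{Falconer}, a set whose projections are prescribed in almost every direction. The isomorphisms are obtained by copying names along Rokhlin towers, as in Ornstein's theory \cite{Ornstein}. Successive modifications over finer and finer tori are in the spirit of Anosov and Katok \cite{AK}. The cancellation in Lemma \ref{lem:exact} is that of the switching components of discrete tomography, which go back to Lorentz \cite{Lorentz}.

\subsection{Questions}
Our method leaves the following open.
\begin{itemize}
\item Which continuous families occur if countably many of the flows are allowed to have periodic parts?
\item If all the given flows are ergodic, can the surface be made uniquely ergodic in every direction?
\item Which families occur on surfaces made from finitely many polygons by identifying countably many boundary intervals?
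\end{itemize}

\subsection{Organization}

In \S\ref{sec:example} we show on an example how a gluing can depend on the direction. In \S\ref{sec:flat} and \S\ref{sec:names} we collect what we need about flat surfaces and about flows. In \S\ref{sec:gluings} we construct direction-dependent gluings and use them to send every trajectory through a small set. In \S\ref{sec:stack} we carry out one step of cutting and stacking in all directions at once. In \S\ref{sec:real} we state a general realization theorem, deduce the results above from it, and then prove it.

\section{Example: A gluing which depends on the direction}\label{sec:example}

Take a horizontal circle in the torus $\R^2/\Z^2$ and cut it into $N$ equal intervals. Over each interval erect a rectangle of height $3\sigma$, where $\sigma$ is much smaller than $1/N$. Use coordinates $(u,v)$ in each rectangle, measured from its lower left corner.

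Cut the torus along the heights $v=\sigma$ and $v=2\sigma$. Reglue it so that a point which crosses the first cut upwards keeps its coordinate $u$ but moves $\lfloor-Nu/\sigma\rfloor$ rectangles to the right. At the second cut let it move $\lfloor Nu/\sigma\rfloor$ rectangles. The result is a compact flat surface.

A trajectory $u=b+av$ which avoids the vertical sides of the rectangles is moved by
\[
\lfloor-N(b+a\sigma)/\sigma\rfloor+\lfloor N(b+2a\sigma)/\sigma\rfloor=Na+O(1)
\]
rectangles. So this very thin band rotates the circle by approximately $a=\cot\theta$. With three cuts and the identity
\[
(b+a\sigma)^2-2(b+2a\sigma)^2+(b+3a\sigma)^2=2\sigma^2a^2
\]
we can rotate by $a^2$ instead. Any polynomial in $a$ can be produced in this way, and hence any continuous function of the direction can be approximated. This is what will let us give different stacking instructions to different directions.

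\section{Flat surfaces}\label{sec:flat}

A \emph{flat surface} is a connected Riemann surface $S$ with a non-zero holomorphic $1$-form. We write $\Sigma$ for the set of zeros of the form and $\mu$ for the area. A \emph{trajectory} is a straight path of unit speed in $S\setminus\Sigma$. A \emph{line} is a trajectory defined for all time; it may be closed. The compact surfaces used during our construction have area one and are allowed to be disconnected. See \cite{Zorich} for the standard facts about them.

Let $\PP=\R/\pi\Z$. A \emph{continuous family over} a compact set $A\subset\PP$ consists of flows $\varphi^\theta$ on one space, for all $\theta\in\R/2\pi\Z$ lying over $A$, which depend continuously on $\theta$ and satisfy $\varphi^{\theta+\pi}_t=\varphi^\theta_{-t}$. We write simply $\theta\in A$ for such directions. Continuous families $\psi^{k,\theta}$ over $\PP$ converge \emph{uniformly} to $\psi^\theta$ if $\psi^{k,\theta_k}\to\psi^\theta$ whenever $\theta_k\to\theta$.

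\begin{lemma}\label{lem:necessary}
The translation flows of an almost complete surface of area one form a continuous family over $\PP$. All but countably many of them are aperiodic.
\end{lemma}

\begin{proof}
A compact piece of trajectory can be turned slightly about its initial point. Hence $\psi^{\theta_k}_t\to\psi^\theta_t$ almost everywhere when $\theta_k\to\theta$. Since the maps preserve $\mu$, the flows converge. The direction of a closed trajectory is that of a period of the $1$-form, and there are only countably many periods.
\end{proof}

\subsection{Surgery}

Let $S$ be compact. Let $\Gamma$ be a finite union of horizontal and vertical segments in $S\setminus\Sigma$ with disjoint interiors, and let $g$ be an exchange of finitely many subintervals of $\Gamma$ by translations. The \emph{surgery} $(\Gamma,g)$ cuts $S$ along $\Gamma$ and glues the lower (or left) bank at $u$ to the upper (or right) bank at $g(u)$. The result $S'$ is again a compact flat surface, and we identify it with $S$ as a measure space.

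The surgery is \emph{supported} in an open set $U$ if $\Gamma\subset U$. A neighborhood of $S\setminus U$ is then common to $S$ and $S'$. We keep the name $U$ for the complement of $S\setminus U$ in $S'$.

Put $\T_q=\R^2/q^{-1}\Z^2$. We call $S$ \emph{rational} if it is equipped with a branched covering $\pr:S\to\T_q$ which is a translation in flat charts. We freely replace $q$ by its multiples. A \emph{rational segment} is a horizontal or vertical segment in $S\setminus\Sigma$ whose endpoints project to points with rational coordinates. A surgery is \emph{rational} if $\pr\circ g=\pr$ for some $q$. In that case $S'$ is rational, with the same map $\pr$.

\begin{lemma}\label{lem:stable}
Let $S'$ be obtained from $S$ by a surgery $(\Gamma,g)$. Let $S_k$ be obtained from $S$ by surgeries supported in neighborhoods $V_k$ which shrink to $\Gamma$, and let $\theta_k\to\theta$. Let $Z_k\subset S_k$ be finite unions of segments whose total length tends to zero.

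Suppose that the following holds for all but finitely many points $u$ at which $\Gamma$ is transverse to $\theta$. Trajectories of $S_k$ in direction $\theta_k$ which enter $V_k$ at points tending to $u$, and which avoid $Z_k$, leave $V_k$ on the far side after a time tending to zero, at points tending to $g(u)$ (or to $g^{-1}(u)$, according to the sense of crossing).

Then the flows of $S_k$ in direction $\theta_k$ converge to the flow of $S'$ in direction $\theta$.
\end{lemma}

\begin{proof}
Fix $t>0$. For almost every $y$, the trajectory of $y$ on $S'$ up to time $t$ consists of finitely many segments of $S$. It avoids $\Sigma$, the exceptional points and the part of $\Gamma$ parallel to $\theta$, and it begins and ends outside $\Gamma$. By induction on the number of segments, the position of $y$ at time $t$ on $S_k$ converges to its position on $S'$, along those $k$ for which the trajectory is defined and avoids $Z_k$. The points which meet $Z_k$ before time $t$ have measure at most $t\cdot\mathrm{length}(Z_k)$. Hence the time $t$ maps converge in measure.
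\end{proof}

In particular, the flows of $S'$ change uniformly little if we translate $\Gamma$ slightly, if we add or delete slits of small total length, or if we replace $g$ by an exchange which is close to $g$ outside a set of small length.

\subsection{Barriers}

\begin{definition}
A \emph{barrier} in a compact surface $S$ is an open set which contains $\Sigma$ and meets every line. The \emph{shadow} of an open set $U$ is
\[
\sh(U)=\sup_\theta\mu\{y:\psi^\theta_ty\in U\text{ for some }t\in[0,1]\}.
\]
\end{definition}

The shadow is monotone and countably subadditive, and it is at least $\mu(U)$. An embedded disc of radius $r$ has shadow at most $2r+\pi r^2$. A finite union of points and segments of total length less than $\eta$ has a neighborhood of shadow less than $\eta$.

\begin{lemma}\label{lem:barrier}
Let $U$ be a barrier.
\begin{enumerate}
\item There is $L$ such that every trajectory of length $L$ meets $U$. There is also a barrier whose closure lies in $U$.
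\item After a surgery supported in $U$, the set $U$ is still a barrier and has the same shadow.
\item If $Z\subset U\setminus\Sigma$ is a closed embedded disc, or if $Z\subset S\setminus\Sigma$ is a finite union of closed circular arcs, then $U\setminus Z$ is a barrier.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S\setminus U$ is a compact subset of $S\setminus\Sigma$. Suppose that for every $k$ some trajectory of length $k$ stays within $1/k$ of it. A limit of their midpoints and directions then gives a line in $S\setminus U$, which is impossible. This proves (1). Part (2) holds because the trajectories which avoid $U$ are unchanged. For (3), a line which meets the disc must leave it through $U\setminus Z$, and a line meets circular arcs only at isolated times.
\end{proof}

\section{Flows and names}\label{sec:names}

Let $X=[0,1]$, with Lebesgue measure $\lambda$. Flows $\varphi$ and $\psi$ are \emph{isomorphic} if some isomorphism $h$ of measure spaces satisfies $h\varphi_t=\psi_th$ almost everywhere for each $t$. We use two classical results. The first is that the group $\mathrm{Aut}(X,\lambda)$ is path connected in the weak topology \cite{Keane}. The second is Rokhlin's lemma for flows, which does not require ergodicity.

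\begin{theorem}[\cite{Lind}]\label{thm:rokhlin}
Let $\varphi$ be an aperiodic flow on $X$ and let $H,\eta>0$. There is a set of measure greater than $1-\eta$ which can be identified, as a measure space, with a Euclidean rectangle $I\times[0,H)$ in such a way that $\varphi_t(b,0)=(b,t)$ for $0\le t<H$.
\end{theorem}

Such a set is a \emph{tower} of height $H$.

\subsection{The distance between processes}

Let $(K,d)$ be either $[0,1]$, or $[0,1]^{\mathbb N}$ with the metric $\sum_{i\ge1}2^{-i}|a_i-b_i|$. For measurable maps $F,F'$ from a probability space to $K$, put $\|F-F'\|=\int d(F,F')$. Convergence and continuity of such maps refer to this distance.

The \emph{$T$-name} of a point $x$ under $(\varphi,F)$ is the path $t\mapsto F(\varphi_tx)$, viewed in the Polish space $L^1([0,T];K)$. For two pairs $(\varphi,F)$ and $(\psi,G)$ define
\[
\db_T(\varphi,F;\psi,G)=\inf_\rho\int\frac1T\int_0^Td(F(\varphi_tx),G(\psi_ty))\,dt\,d\rho(x,y),
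\]
where $\rho$ ranges over all couplings of the two probability measures. This is the Kantorovich distance between the laws of the $T$-names. So it metrizes weak convergence of these laws, it is convex in each law, and it is at most their total variation distance. It does not change if both flows are reversed.

\begin{lemma}\label{lem:dbar}
The following hold.
\begin{enumerate}
\item $\db_T(\varphi,F;\varphi,F')\le\|F-F'\|$, and $\db_H\le2\db_T$ when $H\le T$.
\item If $\varphi^k\to\varphi$ and $F_k\to F$, then $\db_T(\varphi^k,F_k;\varphi,F)\to0$.
\item If $\db_T(\varphi,F_k;\psi,G)\to0$ for all $T$, then for each $t$ the law of $(F_k,F_k\circ\varphi_t)$ converges weakly to the law of $(G,G\circ\psi_t)$.
\item If $\db_T(\varphi,F;\psi,G)=0$ for all $T$, and $F$ and $G$ are one-to-one outside null sets, then $\varphi$ and $\psi$ are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
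The diagonal coupling gives the first inequality in (1), and with dominated convergence it gives (2). For the second inequality, $\lfloor T/H\rfloor$ disjoint intervals of length $H$ fill at least half of $[0,T]$. Given a coupling, take the interval on which its cost is least.

For (3), let $t\ge0$ and let $f$ be continuous on $K^2$. The functional $p\mapsto\int_0^1f(p(s),p(s+t))\,ds$ is bounded and continuous on $(t+1)$-names, and its mean is $\int f(F_k,F_k\circ\varphi_t)$. In (4), the laws of $(F,F\circ\varphi_t)$ and $(G,G\circ\psi_t)$ therefore agree, and $G^{-1}\circ F$ is an isomorphism.
\end{proof}

\subsection{Interpolation}

A sequence of functions $\xi_k$ from a probability space to $[0,1)$ is \emph{spread out} if
\[
\sup_{0\le s\le1}\Big|\int_{\{\xi_k<s\}}f-s\int f\Big|\longrightarrow0\qquad\text{for every integrable }f.
\]
Let $p_0,p_1$ be measurable maps into a space of names, and consider the map equal to $p_1$ on $\{\xi_k<s\}$ and to $p_0$ elsewhere. Its law then approaches $(1-s)\,\mathrm{law}(p_0)+s\,\mathrm{law}(p_1)$, uniformly in $s$.

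\begin{lemma}\label{lem:path}
Let $\varphi$ be an aperiodic flow on $X$. Suppose that
\[
\|F_s-F\|<a\qquad\text{and}\qquad\db_H(\varphi,F_s;\psi,G)<a'
\]
for $s=0$ and $s=1$. Then $F_0$ and $F_1$ are joined by a continuous path $F_s$ which satisfies the same inequalities, with $F_s(x)\in\{F_0(x),F_1(x)\}$ for all $x$.
\end{lemma}

\begin{proof}
Take a tower of height $H/\eta$ and measure greater than $1-\eta$. Let $\xi_k$ be the fractional part of $kb$ at a point $(b,t)$ of the tower, and that of $kx$ at any other point $x$. This sequence is spread out. Let $F_s$ equal $F_1$ on $\{\xi_k<s\}$ and $F_0$ elsewhere.

Outside a set of measure $2\eta$, the function $\xi_k$ stays constant for time $H$. There the $H$-name under $F_s$ is the name under $F_1$ or under $F_0$, according to whether $\xi_k<s$. The inequalities follow by convexity if $\eta$ is small and then $k$ is large.
\end{proof}

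\begin{remark}[Patching]\label{rem:patch}
Let $\mathcal Z$ be a metric space and let $\mathcal O\subset\PP\times\mathcal Z$ be open. Suppose that $\PP$ is divided into finitely many closed arcs $J_i$, with points $z_i$ such that $J_i\times\{z_i\}\subset\mathcal O$. Suppose also that at the common endpoint $\theta$ of any two consecutive arcs, the two points are joined by a path in the fibre of $\mathcal O$ over $\theta$. By compactness this path lies in the fibres over a short arc around $\theta$. Running through the path along that arc, for each endpoint, gives a continuous map $\PP\to\mathcal Z$ whose graph lies in $\mathcal O$.
\end{remark}

\subsection{Copying}

\begin{lemma}\label{lem:copy}
Let $\varphi$ be an aperiodic flow on $X$, let $0<H\le T$, and suppose that $\db_T(\varphi,F;\psi,G)<\delta$. Then there is $F'$ with
\begin{equation}\label{eq:copy}
\|F'-F\|<\delta\qquad\text{and}\qquad\db_H(\varphi,F';\psi,G)<2H/T.
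\end{equation}
If $\varphi^\theta$ and $\psi^\theta$ are continuous families over $A$, if $F^\theta$ and $G^\theta$ depend continuously on $\theta\in A\subset\PP$, and if the hypotheses hold for every $\theta\in A$, then $F'$ can be chosen to depend continuously on $\theta\in A$.
\end{lemma}

\begin{proof}
Choose a coupling $\rho$ of cost less than $\delta$. Take a tower $I\times[0,MT)$ whose lower part $X'=I\times[0,(M-1)T)$ has measure greater than $1-H/T$. We first define $F'$ at random on each fibre $\{b\}\times[0,MT)$. Choose $s$ uniformly in $[0,T)$. For $0\le j\le M-2$, choose $y_j$ with law $\rho(\,\cdot\mid x=(b,s+jT))$, and put
\[
F'(b,s+jT+t)=G(\psi_ty_j),\qquad0\le t<T.
\]
Everywhere else put $F'=F$.

The map $(b,s,j)\mapsto(b,s+jT)$ parametrizes $X'$. So the mean of $\|F'-F\|$ is at most the cost of $\rho$. Consider next the points $(b,s+jT+t)$ with $0\le t\le T-H$. On average, their $H$-names contribute a measure which is dominated by the law of the $H$-names of $(\psi,G)$. Its mass is $\lambda(X')(1-H/T)>1-2H/T$. Thus \eqref{eq:copy} holds for the averaged distance and the averaged law, whatever the names of the other points may be.

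Both $\|F'-F\|$ and the law of the $H$-names on $I\times[0,MT-H]$ depend continuously on the joint law of the restrictions of $F$ and $F'$ to a fibre. The joint law just constructed is a weak limit of laws for which the restriction of $F'$ is a measurable function of $b$. Indeed, partition $I$ into countably many sets on which the restriction of $F$ is nearly constant, and realize the required law on each of these non-atomic sets. This gives a non-random $F'$ satisfying \eqref{eq:copy}.

For families, let $\mathcal O$ be the set of pairs $(\theta,F')$ such that either $\theta\notin A$ or \eqref{eq:copy} holds at $\theta$. It is open by Lemma \ref{lem:dbar}. Its fibres are non-empty, and they are path connected by Lemma \ref{lem:path}. Compactness of $\PP$ and Remark \ref{rem:patch} finish the proof.
\end{proof}

\section{Direction-dependent gluings}\label{sec:gluings}

Throughout this section $S$ is a rational surface.

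\subsection{Rotors}

\begin{definition}
A \emph{rotor} is a cyclically ordered finite family of parallel rational segments of equal length. A \emph{system of rotors} is a finite set of rotors in which any two of the segments involved either are disjoint, or are parallel and meet only at endpoints.
\end{definition}

Placing the $n$ segments of a rotor end to end identifies their union with $\R/n\Z$, each segment corresponding to a unit interval. To \emph{turn} the rotor by $s\in\R$ is to perform the surgery given by the rotation by $s$. Turning by $0$ does nothing. Turning by $1$ sends each segment to the next, and it is a rational surgery. If we cut all the segments at the same rational position, the rotor splits into two rotors, and turning both by $1$ is the same as turning the original by $1$.

Given a system of $l$ rotors and $\mathbf s\in\R^l$, let $S(\mathbf s)$ be the surface obtained by turning them by these amounts.

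\begin{proposition}\label{prop:rotor}
Let a system of $l$ rotors lie in an open set $U$, and let $\mathbf s:\PP\to\R^l$ be continuous. Let $\tilde\psi^\theta$ be the flow of $S(\mathbf s(\theta))$ in direction $\theta$. Then there are surfaces $S_k$, obtained from $S$ by rational surgeries supported in $U$, whose flows converge uniformly to $\tilde\psi^\theta$.
\end{proposition}

\begin{proof}
The family $\tilde\psi^\theta$ is continuous by Lemma \ref{lem:stable}. We describe $S_k$ near one horizontal rotor, with $n$ segments, which is to be turned by $s(\theta)$. The others are treated in the same way.

Choose a polynomial $P$, of degree $D$, such that $|P(\cot\theta)-s(\theta)|<1/k$ whenever $|\cot\theta|\le k$. Cut each segment into $N=k(D+1)$ equal cells, and index the cells by $\Z/nN\Z$. Over each cell erect a rectangle of height $\sigma\le1/(kN)$. We take $\sigma$ so small that all rectangles are embedded in $U\setminus\Sigma$ and have disjoint interiors. Use coordinates $(u,v)$ in each rectangle as in \S\ref{sec:example}.

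Let $\Delta=\sigma/(D+2)$ and $v_j=(j+1)\Delta$ for $0\le j\le D$. Since
\[
\sum_{j=0}^i(-1)^{i-j}\binom ij(b+av_j)^i=i!\,(a\Delta)^i\qquad(0\le i\le D),
\]
there are polynomials $P_0,\dots,P_D$ with $\sum_jP_j(b+av_j)=P(a)$ for all $a$ and $b$. Cut along the heights $v_j$. Send the point $(u,v_j)$ of rectangle $c$ to the point $(u,v_j)$ of rectangle $c+\lfloor NP_j(u)\rfloor$. This exchanges finitely many intervals. The surgery is rational, because for suitable $q$ all these rectangles have the same projection to $\T_q$.

Let $Z_k$ be the union of the vertical sides of the rectangles. Its length is $O(1/k)$. A trajectory $u=b+av$ which crosses upwards and avoids $Z_k$ is moved by $NP(a)$ cells, with an error of at most $D+1$ cells. In $\R/n\Z$ this is a rotation by $s(\theta)$, with an error of at most $2/k$, provided that $a=\cot\theta$ lies in $[-k,k]$. A downward trajectory undergoes the opposite rotation. Now apply Lemma \ref{lem:stable}.
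\end{proof}

\subsection{Finitely many directions}

In finitely many directions we can be exact. Consider $N$ disjoint copies of a rectangle $[0,\ell]\times[0,\sigma]$. A \emph{layer} consists of a height $v\in(0,\sigma)$ and a step function $f$ with values in the symmetric group $\mathfrak S_N$. It sends the point $(u,v)$ of copy $c$ to the same point of copy $f(u)(c)$.

\begin{lemma}\label{lem:exact}
Let $a_1,\dots,a_n$ be distinct real numbers and let $g_1,\dots,g_n:[0,\ell]\to\mathfrak S_N$ be step functions. There are finitely many layers with the following property. For each $i$, and for all but finitely many $b$ such that $u=b+a_iv$ crosses the rectangle from bottom to top, the total permutation along this path is $g_i(b)$.
\end{lemma}

\begin{proof}
Placing one set of layers above another composes the permutations. So it suffices to treat the following case, using layers in an arbitrary interval of heights: $g_1=\tau^{e}$, where $\tau$ is a transposition and $e$ is the indicator function of an interval, and $g_2,\dots,g_n$ are trivial. We construct the layers on $\R\times[0,\sigma]$ and then restrict them to the rectangle.

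Let $\mathcal E$ be the space of functions $\R\to\Z/2\Z$ which vanish near $-\infty$ and have finitely many steps in each bounded interval. For $c\neq0$ put $D_cf(b)=f(b)+f(b+c)$. This operator maps $\mathcal E$ onto $\mathcal E$. Indeed, a preimage of $f$ is $\sum_{j\ge1}f(b-jc)$ if $c>0$, and $\sum_{j\ge0}f(b+jc)$ if $c<0$.

Fix a height $v_0$ and a small $\Delta>0$, and choose $f\in\mathcal E$ with $\prod_{i=2}^nD_{\Delta(a_1-a_i)}f=e$. For each $J\subset\{2,\dots,n\}$, place at height $v_0+|J|\Delta$ the power of $\tau$ with exponent
\[
f\Big(u-a_1v_0-\Delta\sum_{i\in J}a_i\Big).
\]
Exponents at the same height are added. Along $u=b+av$ the total exponent is
\[
\sum_Jf\Big(b+(a-a_1)v_0+\Delta\sum_{i\in J}(a-a_i)\Big).
\]
For $a=a_1$ this is $e(b)$. For $a=a_i$ with $i\ge2$, the terms for $J$ and $J\triangle\{i\}$ cancel.
\end{proof}

\subsection{Small barriers}

All later surgeries will take place inside the current barrier. The barriers must shrink, so that the limit is a surface. They must also go on meeting every line, since a cylinder which escaped them could never be altered again. The next proposition reconciles these two requirements.

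\begin{proposition}\label{prop:small}
Let $U$ be a barrier in $S$ and let $\eta>0$. There is a sequence of surfaces, obtained from $S$ by rational surgeries supported in $U$, whose flows converge uniformly to those of $S$, and each of which has a barrier $W$ with $\overline W\subset U$ and $\sh(W)<\eta$.
\end{proposition}

\begin{proof}
Choose a barrier $U_0$ and an open set $U_1$ with $\overline{U_0}\subset U_1$ and $\overline{U_1}\subset U$. Let $L$ be given by Lemma \ref{lem:barrier} for $U_0$, and fix $0<\beta<\operatorname{dist}(U_0,S\setminus U_1)$. After any surgery supported in $U_0$, every line meets $U_0$ at some time in $[0,L]$ and then stays in $U_1$ for time $\beta$. Hence
\begin{equation}\label{eq:visit}
\text{every line lies in $U_1$ at one of the times $j\beta$, where $0\le j\le\lceil L/\beta\rceil$.}
\end{equation}

\smallskip\noindent\emph{Step 1: A transversal.}
Let $W_0\subset U_0$ be a union of small round neighborhoods of the points of $\Sigma$, with area plus perimeter less than $\eta/4$. Its shadow is less than $\eta/4$, also after any surgery away from $\overline{W_0}$. A line which avoids $W_0$ passes through $U_0\setminus\overline{W_0}$. There it crosses transversally the interior of a short rational segment. The unit tangent vectors of such lines form a compact set, so finitely many segments suffice. Let $\Gamma\subset U_0\setminus\overline{W_0}$ be their union, and fix an integer $N$ with $\mathrm{length}(\Gamma)/N<\eta/4$.

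For all sufficiently divisible $p$, the set $\Gamma$ is a union of segments of length $1/p$ whose endpoints project to $0\in\T_p$. Call these \emph{blocks}, and cut each block into $N$ equal \emph{cells}. Put $q=Np$, and from now on let $\pr$ take values in $\T_q$. We construct one surface $S_p$ for each such $p$, by a surgery in $U_0\setminus\overline{W_0}$ which preserves $\pr$.

\smallskip\noindent\emph{Step 2: All but finitely many directions.}
Let $O\subset\T_q$ be a dense union of open discs, one of them centered at $0$ and of radius $r<1/(2q)$. We take the sum of the radii so small that $\sh(\pr^{-1}O)<\eta/4$. This shadow can be computed in $\T_q$, so it will be the same on $S_p$. Put $W_1=U_1\cap\pr^{-1}O$.

For each $\theta$, the set
\[
O_\theta=\bigcap_{0\le j\le\lceil L/\beta\rceil}(O-j\beta e^{i\theta})
\]
is open and dense. A closed disc in $O_\theta$ lies in $O_{\theta'}$ for all $\theta'$ near $\theta$. By compactness there is $r'>0$ such that every $O_\theta$ contains a disc of radius $r'$. Outside a finite set $\Theta\subset\PP$ of rational directions, every line of $\T_q$ meets every disc of radius $r'$. So a line of $S_p$ in a direction $\theta\notin\Theta$ passes over $O_\theta$ at some moment. Taking this moment as time zero in \eqref{eq:visit}, we see that the line meets $W_1$. This does not depend on the surgery we choose.

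\smallskip\noindent\emph{Step 3: The remaining directions.}
Let $\theta\in\Theta$, with a fixed orientation. Let $\gamma$ be a closed line of $\T_q$ in direction $\theta$ which avoids $0$ and $\pr(\Sigma)$. The first return map $R$ of $\psi^\theta$ permutes the finite set $\Gamma\cap\pr^{-1}\gamma$. Divide this set into \emph{groups} of $N$ points, each consisting of the points of one block with a given projection.

Among the permutations $g$ which preserve every group, choose one for which $gR$ has the fewest cycles. Then each group lies in one cycle of $gR$, since otherwise a transposition within the group would merge two cycles. The same choice of $g$ serves for all $\gamma$ in one of the finitely many cylinders bounded by the lines through $0$ and $\pr(\Sigma)$. So, for each block and each $\theta\in\Theta$ transverse to it, we have a step function with values in $\mathfrak S_N$.

Remove an interval of length $r/2$ from both ends of each cell, and erect a rectangle of height $\sigma<r/(2p)$ on what is left. For small $\sigma$ these rectangles are disjoint and embedded in $U_0\setminus\overline{W_0}$. Their sides of length $\sigma$ lie in $W_1$, and so do the removed intervals. Apply Lemma \ref{lem:exact} to the $N$ rectangles of each block, so as to realize all the chosen permutations. This defines $S_p$.

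Consider a line of $S_p$ in a direction of $\Theta$ which avoids $W_0\cup W_1$. It must meet a rectangle. Otherwise it would be a line of $S$, and by Step 1 it would cross $\Gamma$, which is covered by the rectangles and $W_1$. Moreover, it crosses completely every rectangle that it meets. Hence, unless it lies over one of finitely many closed lines of $\T_q$, its passages through $\Gamma$ follow a cycle of $gR$. This cycle contains a whole group. So the line meets the first cell of some block.

The first cells have total length less than $\eta/4$. Let $W_2\subset U_0$ be a neighborhood of them in $S_p$, with shadow less than $\eta/4$. Only finitely many lines of $S_p$ avoid $W_0\cup W_1\cup W_2$. Choose a point of $U_0$ on each. Let $W_3\subset U_0$ be a neighborhood of these points and of the singular points of $S_p$, again with shadow less than $\eta/4$. Then $W=W_0\cup W_1\cup W_2\cup W_3$ is a barrier contained in $U_1$, and $\sh(W)<\eta$.

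\smallskip\noindent\emph{Step 4: Convergence.}
Consider a trajectory which crosses the $2\sigma$-neighborhood of $\Gamma$ at an angle bounded away from zero, and away from the ends and crossing points of $\Gamma$. Consecutive rectangles are a distance $r>2p\sigma$ apart. So for large $p$ it passes through the rectangles of at most one block, and it is displaced by at most $1/p$. Lemma \ref{lem:stable}, with the identity as the exchange, gives uniform convergence as $p\to\infty$.
\end{proof}

\section{Cutting and stacking}\label{sec:stack}

In this section we show that if the flows of a surface imitate a given family fairly well, then a surgery inside a barrier makes them imitate it as well as we please. We need most points to reach the barrier early, compared with the time over which the imitation is known.

\begin{definition}
A barrier $U$ is \emph{$(\kappa,H)$-accessible} if $\kappa H\ge1$ and, for every $\theta$,
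\[
\mu\{y:\psi^\theta_ty\notin U\text{ for all }t\in[0,\kappa H]\}<\kappa.
\]
\end{definition}

\begin{proposition}\label{prop:stack}
Let $S$ be a rational surface, and let $U$ be a $(\kappa,H)$-accessible barrier, where $\kappa\le\eps\mu(U)/100$ and $0<\eps<1$. Let $B$ be an open disc of radius $r<1/4$ whose closure is embedded in $U\setminus\Sigma$, with $\mu(B)<\mu(U)/2$. Let $\varphi^\theta$ be a continuous family over $A$. Let $F^\theta:X\to K$ and $G^\theta:S\to K$ depend continuously on $\theta\in A\subset\PP$, and suppose that
\[
\db_H(\varphi^\theta,F^\theta;\psi^\theta,G^\theta)<\eps\qquad(\theta\in A).
\]
Then there is $L'\ge1$ with the following property. For all $T,\delta>0$ there are a rational surgery supported in $U\setminus\overline B$, with flows $\tilde\psi^\theta$, and maps $\tilde G^\theta:S\to K$, continuous in $\theta\in\PP$, such that
\begin{enumerate}
\item[(G1)] $\|\tilde G^\theta-G^\theta\|<4\eps$ if $\theta\in A$;
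\item[(G2)] $\db_T(\varphi^\theta,F^\theta;\tilde\psi^\theta,\tilde G^\theta)<\delta$ if $\theta\in A$;
\item[(G3)] $\mu\{y:\int_0^{L'}1_B(\tilde\psi^\theta_ty)\,dt=0\}<\delta$ for every $\theta$.
\end{enumerate}
\end{proposition}

It is essential that $L'$ does not depend on $T$. We fix it now. The set $U^-=U\setminus\overline B$ is a barrier. Let $L$ be given for it by Lemma \ref{lem:barrier}. Choose an integer $m\ge1/\kappa$ with $9/(mH)<\eps r$, and put
\[
L'=mH+L+2.
\]

Fix $T$ and $\delta$. A pair consisting of a flow on $S$ and a map $S\to K$ is \emph{good at $\theta$} if it satisfies (G1)--(G3) at that direction. This is unaffected by reversing the flow and replacing $\theta$ by $\theta+\pi$. It is also an open condition on the direction, the flow and the map jointly. For (G1) and (G2) this follows from Lemma \ref{lem:dbar}, since $A$ is closed. For (G3), the integral varies continuously in $L^1(\mu)$, so the measure of its zero set is upper semicontinuous.

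\subsection{One direction}

\begin{lemma}\label{lem:one}
For each $\theta$ there are a system of rotors in $U^-$ and a map $\tilde G$ such that the flow of $S(1,\dots,1)$ in direction $\theta$, together with $\tilde G$, is good at $\theta$.
\end{lemma}

\begin{proof}
We omit $\theta$ from the notation. By symmetry we may assume that $0<\theta<\pi$. If $\theta\notin A$, we run the argument with any flow $\varphi$ and with $F$ and $G$ equal to the same constant. Choose $0<\tau<1$ so that
\begin{equation}\label{eq:lag}
\int_X\ \sup_{0\le s\le\tau}\frac1H\int_0^Hd(F(\varphi_tx),F(\varphi_{t+s}x))\,dt\,d\lambda(x)<\eps.
\end{equation}
This is possible because translation is continuous in $L^1$. Choose a multiple $M$ of $m$ with $(T+2L')/(MH)<\delta/4$.

\smallskip\noindent\emph{Step 1: Boxes.}
Let $\Gamma$ be a finite union of horizontal rational segments in $U^-$. The first return map to $\Gamma$ exchanges finitely many intervals. So the trajectories through $\Gamma$ fill finitely many parallelograms with bottom and top in $\Gamma$, which we call \emph{boxes}. We measure heights along the flow and widths perpendicular to it. After cutting the boxes lengthwise, we may assume that in each box either all trajectories cross $B$ or none does. A box is \emph{short} if it has height at most $\tau$ and misses $B$. It is \emph{marked} if it has height at most $1$ and crosses $B$. We can choose $\Gamma$ so that:
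\begin{enumerate}
\item[(a)] the short boxes have total area greater than $\mu(U)/2$;
\item[(b)] the marked boxes have total width greater than $r$;
\item[(c)] the boxes of height at most $L+1$ have total area greater than $1-\delta/4$;
\item[(d)] the points which miss $\Gamma$ during $[0,\kappa H]$ have measure less than $\kappa$.
\end{enumerate}
To see this, let $\Gamma$ increase to the union of all horizontal rational segments in $U^-$. For almost every $y$, consider the arc of trajectory through $y$ between consecutive visits to $\Gamma$. If $y\in U^-$, it shrinks to $y$. If $y\in B$, it shrinks to a chord of $B$, and these chords have total width $2r$. In all cases its limiting length is at most $L$. This gives (a)--(c). For (d), note that a trajectory of length $\kappa H\ge1$ which meets $U$ also meets $U^-$.

After cutting the boxes lengthwise again, we can approximate $G$ by a map $G_0$ which in each box depends only on the height. We take $\|G_0-G\|<\eps/2$, and so small that $\db_H(\varphi,F;\psi,G_0)<\eps$. Let $\rho$ be a coupling whose cost for this distance is less than $\eps$.

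\smallskip\noindent\emph{Step 2: Schedules.}
Choose $x\in X$ at random. For each $0\le j<M$ not divisible by $m$, choose $y_j$ with law $\rho(\,\cdot\mid\varphi_{jH}x)$. Then $(\varphi_{jH}x,y_j)$ has law $\rho$, and $y_j$ has law $\mu$. The \emph{$j$th piece} is the part of the trajectory $\psi_ty_j$, $0\le t\le H$, between its first and last visits to $\Gamma$. It may be empty. It runs through a finite sequence of boxes, and we schedule its point $\psi_ty_j$ for time $jH+t$. We call this random object a \emph{schedule}, and $x$ its \emph{label}.

By (d) and the invariance of $\mu$, the mean time lost at either end of a piece is less than $2\kappa H$. The omitted indices $j$ have proportion $1/m\le\kappa$. So the mean unscheduled time in $[0,MH]$ is less than $5\kappa MH$. The mean time scheduled in a box $Q$ is at most $MH\mu(Q)$.

Take an infinite sequence of independent schedules, with labels $x_1,x_2,\dots$. We use the first $N$ of them, where $N\to\infty$ with all previous choices fixed. The statements below hold almost surely for large $N$, by the strong law of large numbers. Cut every box lengthwise into \emph{strips} of width
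\[
w=\frac{1-\eps}{NMH},
\]
leaving a remainder of width less than $w$. In each box, the number of passages called for by the $N$ schedules is at most $1-\eps/2$ times the number of strips. Assign a different strip to each passage. The assigned strips have total area at least $(1-\eps)(1-5\kappa)$. Among the unassigned strips, the short ones have total area greater than $\eps\mu(U)/5\ge20\kappa$, and the marked ones have total width greater than $\eps r/3>3/(mH)$.

\smallskip\noindent\emph{Step 3: Columns.}
We stack one column for each of the $N$ schedules. For $j$ divisible by $m$, use an unassigned marked strip in place of the $j$th piece, scheduled to begin at time $jH$. Stack the non-empty pieces in order. Before each piece, insert unassigned short strips until the height of the column is at least the scheduled starting time. At the end, add short strips until the height is at least $MH$.

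By induction, every piece starts with a delay in $[0,\tau)$, and the final height is less than $MH+\tau$. The inserted short strips have total area at most $w(5\kappa NMH+N\tau)\le6\kappa$. The inserted marked strips have total width at most $wNM/m\le1/(mH)$. So there are enough of both, and more than $2/(wmH)$ marked strips are left.

Next we stack the unused strips of height at most $L+1$ into \emph{runs}. A run begins with a marked strip. It continues with unmarked strips, or with marked ones once no others are left, until its height is at least $mH$. There are at most $1/(wmH)$ complete runs, so the marked strips are not exhausted before the others. Stack the runs into further columns, ending each column as soon as its height is at least $MH$. Discard the last incomplete run and column, whose area is $O(w)$. Give the new columns the labels $x_{N+1},x_{N+2},\dots$.

All columns have height between $MH$ and $MH+L'$, and together they have area at least $1-\delta/4-O(w)$. In each column, every interval of heights of length $L'$ within $[0,MH]$ contains a whole marked strip.

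Let $g$ send the top of each strip in a column to the bottom of the next strip, if there is one. Extend $g$ in any way to an interval exchange of $\Gamma$. After the surgery $(\Gamma,g)$, the flow moves up the columns. At height $t$ in the column with label $x_i$, put $\tilde G=F(\varphi_tx_i)$. Outside the columns put $\tilde G=G_0$.

\smallskip\noindent\emph{Step 4: Estimates.}
The integral of $d(\tilde G,G_0)$ over the strips assigned in Step 2 is less than $2\eps$. One $\eps$ comes from the cost of $\rho$, and the other from the delays, by \eqref{eq:lag}. The rest of the surface has area at most $\eps+5\kappa$. Hence $\|\tilde G-G\|<3\eps+5\kappa+\eps/2<4\eps$, which is (G1).

The points at height at most $MH-T-L'$ in a column have measure greater than $1-3\delta/4$. Each of them spends positive time in $B$ before time $L'$, which gives (G3). The conditional law of their $T$-names is the average, over the labels $x_i$ of the columns, of the law of the $T$-name of $\varphi_tx_i$, with $t$ uniform in $[0,MH-T-L']$. This average converges weakly to the law of the $T$-names of $(\varphi,F)$, which gives (G2).

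Finally, fix such an outcome and such an $N$. For large and sufficiently divisible $q$, approximate $g$ by a permutation of the rational subintervals of $\Gamma$ of length $1/q$. By Lemma \ref{lem:stable} the pair remains good. The cycles of this permutation are the required rotors.
\end{proof}

\subsection{All directions}

\begin{proof}[Proof of Proposition \ref{prop:stack}]
The surface and the map given by Lemma \ref{lem:one} remain good in nearby directions. So we can divide $\PP$ into finitely many closed arcs $J_i$, whose endpoints have irrational slope, with a system of rotors $\mathcal R_i$ and a map $G_i$ which are good throughout $J_i$.

Translate the systems by small rational vectors, so that parallel segments from different systems are disjoint. Then split off and delete very short rotors containing the crossing points of perpendicular segments. By Lemma \ref{lem:stable} and compactness, goodness on $J_i$ is preserved. The union of the $\mathcal R_i$ is now a single system. Let $\mathbf s_i$ turn the rotors of $\mathcal R_i$ by $1$ and all others by $0$.

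Let $\theta$ be the common endpoint of two consecutive arcs, say $J_0$ and $J_1$. We shall join $(\mathbf s_0,G_0)$ to $(\mathbf s_1,G_1)$ by a path which is good at $\theta$. Choose $q$ so that turning any rotor by $1$ preserves $\pr:S\to\T_q$. For $\mathbf n\in q\Z^2\setminus\{0\}$, let $\xi(y)\in[0,1)$ be the fractional part of $\mathbf n\cdot\pr(y)$. This function is uniformly distributed. Since the slope is irrational, we can let $|\mathbf n|\to\infty$ while $\mathbf n\cdot(\cos\theta,\sin\theta)\to0$. By the Riemann--Lebesgue lemma on $\T_q$, the resulting sequence of functions $\xi$ is spread out.

Fix a small $\omega>0$. Take $\mathbf n$ far along this sequence, so that in particular $\xi$ changes by less than $\omega$, modulo $1$, along any trajectory of length $\max(T,L')$ in direction $\theta$. Split the rotors so finely that on each of them $\xi$ stays within $\omega$, modulo $1$, of some number $c\in(0,1)$. We make these splittings for all the endpoints $\theta$ before defining any path.

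As $s$ runs from $0$ to $1$, move each rotor continuously from its position in $\mathbf s_0$ to its position in $\mathbf s_1$. Do so during an interval of values of $s$ contained in $(c-\omega,c+\omega)\cap(0,1)$. Let $G_s$ equal $G_1$ on $\{\xi<s\}$ and $G_0$ elsewhere.

A rotor turned by $0$ or $1$ preserves $\xi$. Hence, if $3\omega<\xi(y)<s-3\omega$, then up to time $\max(T,L')$ the trajectory of $y$ meets only rotors which have finished moving. It is therefore a trajectory of $S(\mathbf s_1)$, and $G_s=G_1$ along it. In the same way, if $s+3\omega<\xi(y)<1-3\omega$, it is a trajectory of $S(\mathbf s_0)$, and $G_s=G_0$ along it. The other points have measure at most $12\omega$.

Since the sequence is spread out, the quantities in (G1) and (G3), and the law of the $T$-names, are close to the convex combinations of their values at the two ends of the path. The error is at most $12\omega+o(1)$, uniformly in $s$. For small $\omega$ and large $|\mathbf n|$, the whole path is therefore good at $\theta$.

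By Remark \ref{rem:patch} there are continuous maps $\theta\mapsto\mathbf s(\theta)$ and $\theta\mapsto\tilde G^\theta$ on $\PP$ such that the flow of $S(\mathbf s(\theta))$ in direction $\theta$, together with $\tilde G^\theta$, is good at every $\theta$. Proposition \ref{prop:rotor} approximates this family uniformly by the flows of a single rational surgery supported in $U^-$. By openness and compactness, a close enough approximation is good in every direction.
\end{proof}

\section{Realization}\label{sec:real}

We now state the general theorem and derive the results of the introduction from it. Its proof occupies \S\ref{subsec:proof}.

\subsection{The general theorem}

\begin{theorem}\label{thm:general}
Let $A_1,A_2,\dots$ be pairwise disjoint compact subsets of $\PP$, possibly empty. Over each of them let a continuous family of aperiodic flows $\varphi^\theta$ on $X$ be given. Let $0<\eta<1$. Then there is an almost complete flat surface of area one on which $\psi^\theta$ is isomorphic to $\varphi^\theta$ for every $\theta\in\bigcup_nA_n$. The surface has infinite genus and one end, has no closed trajectory, and contains an embedded square of area $1-\eta$.
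\end{theorem}

\subsection{Applications of Theorem \ref{thm:general}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:necessary} shows that (1) implies (2). For the converse, take $A_1=\PP$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Let $\varphi$ act on $X$, and put $\check\varphi_t=\varphi_{-t}$. It suffices to find a continuous path $h_s$, $s\ge0$, in $\mathrm{Aut}(X,\lambda)$ such that $h_0=\mathrm{id}$ and $h_s\varphi h_s^{-1}\to\check\varphi$ as $s\to\infty$. After reparametrizing by $[0,\pi)$, these flows and their inverses form a continuous family over $\PP$.

Take $K=[0,1]$. Lemma \ref{lem:copy}, with $\delta=2$, gives maps $f_n$ with $\db_n(\varphi,f_n;\check\varphi,\mathrm{id})<1/n$. After a small change, each takes finitely many values. By Lemmas \ref{lem:dbar}(1) and \ref{lem:path}, we can join $f_n$ to $f_{n+1}$ by maps $f_s$, $n\le s\le n+1$, which take values in a fixed finite set and satisfy $\db_n(\varphi,f_s;\check\varphi,\mathrm{id})<2/n$. For $s\ge1$ put
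\[
h_s(x)=\lambda\{x':f_s(x')<f_s(x)\}+\lambda\{x'\le x:f_s(x')=f_s(x)\}.
\]
This is an automorphism of $X$. It is continuous in $s$ because the level sets of $f_s$ are.

We have $f_s=Q_s\circ h_s$, where $Q_s$ is the quantile function of $f_s$. The law of $f_s$ tends to $\lambda$, so $\|f_s-h_s\|\to0$. By Lemma \ref{lem:dbar}(3), the law of $(h_s,h_s\circ\varphi_t)$ tends to that of $(\mathrm{id},\check\varphi_t)$. This means that $h_s\varphi_th_s^{-1}\to\check\varphi_t$. Finally, join the identity to $h_1$ by a path in $\mathrm{Aut}(X,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ae}]
That the family is Borel means that $\theta\mapsto\varphi^\theta_t\in\mathrm{Aut}(X,\lambda)$ is Borel for each $t$. Then $\theta\mapsto\varphi^\theta$ is a Borel map into the Polish space of continuous maps $\R\to\mathrm{Aut}(X,\lambda)$. We may assume that $\nu$ is finite. By Lusin's theorem, disjoint compact sets $A_n\subset[0,\pi)$ on which this map is continuous cover $\nu$-almost every point. Apply Theorem \ref{thm:general}. For a countable set of directions, take each $A_n$ to be a point.
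\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
For the first statement, apply Theorem \ref{thm:single} to the horocycle flow of a compact hyperbolic surface if $h=0$, and to a Bernoulli flow of entropy $h$ otherwise.

For the second, fix a countable dense set of functions of mean zero in $L^2(\mu)$. The flow $\psi^\theta$ is ergodic if and only if, for each such function $f$ and each $n$, there is $T$ with $\|\frac1T\int_0^Tf\circ\psi^\theta_t\,dt\|_2<1/n$. By Lemma \ref{lem:necessary}, this defines a $G_\delta$ set.

Conversely, let $E\subset\PP$ be a $G_\delta$ set. Choose continuous functions $a_n:\PP\to[0,1]$, $n\ge0$, with $a_0=1$ and $E=\bigcap_n\{a_n>0\}$. Let $\gamma$ be the geodesic flow of a compact hyperbolic surface, and put $\chi^\theta_t=\prod_{n\ge0}\gamma_{a_n(\theta)t}$. This flow is aperiodic and continuous in $\theta$. It is mixing if $\theta\in E$, and it is not ergodic otherwise. Reversing the tangent vector in every factor conjugates it to its inverse. Let $h_\theta$, $0\le\theta\le\pi$, be a path of automorphisms from the identity to this reversal. The flows $h_\theta\chi^\theta h_\theta^{-1}$ extend to a continuous family over $\PP$, and Theorem \ref{thm:main} applies.
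\end{proof}

\begin{remark}
The directions of rational slope do not form a $G_\delta$ set. So ``almost every'' cannot be replaced by ``every'' in Theorem \ref{thm:ae}.
\end{remark}

\begin{remark}\label{rem:rectangles}
A surface built from at most two rectangles as in \cite[\S6]{LT} is never weakly mixing in all directions. Indeed, if an interval on the top of a rectangle is glued to an interval on the bottom of the same rectangle, then the segments joining corresponding points form a cylinder of closed trajectories. If this does not happen, then vertical trajectories alternate between the two rectangles. They return to the bottom of the first rectangle in constant time, so the vertical flow has a non-constant eigenfunction. Thus Theorem \ref{thm:single} fails for these surfaces whenever $\varphi$ is weakly mixing.
\end{remark}

\subsection{Proof of Theorem \ref{thm:general}}\label{subsec:proof}

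We build compact surfaces $S_n$ with shrinking barriers $U_n$, and we never again change the part $C_n=S_n\setminus U_n$. The surface will be the union of the sets $C_n$. At the same time we build maps $F_n^\theta$ on $X$ and $G_n^\theta$ on $S_n$ whose names have nearly the same law. We alter the two maps in turn, so that both limits are one-to-one.

\begin{proof}
Let $K=[0,1]^{\mathbb N}$ and $D_n=A_1\cup\dots\cup A_n$. The given flows form a continuous family over $D_n$. At stage $n$ we have:
\begin{itemize}
\item a rational surface $S_n$, with flows $\psi^{n,\theta}$, and a number $0<\eps_n<1$;
\item a $(\kappa_n,H_n)$-accessible barrier $U_n$, where $\kappa_n\le\eps_n\mu(U_n)/100$;
\item maps $F_n^\theta:X\to K$ and $G_n^\theta:S_n\to K$, continuous in $\theta\in D_n$, such that
\begin{equation}\label{eq:induct}
\db_{H_n}(\varphi^\theta,F^\theta_n;\psi^{n,\theta},G_n^\theta)<\eps_n/2\qquad(\theta\in D_n).
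\end{equation}
\end{itemize}

To begin, let $S_1=\T_1$, and let $C_1$ be a closed square of area $1-\eta$. Its complement $U_1$ is a barrier. Take $\eps_1=1/2$ and $\kappa_1=\eta/200$, and take $H_1$ large, using Lemma \ref{lem:barrier}. Let $F_1^\theta$ and $G_1^\theta$ be the same constant. All later surfaces are identified with $S_1$ as measure spaces. Fix a Borel injection $\iota:S_1\to[0,1]$.

Suppose that stage $n$ is complete. Choose $i=i_n$ with $2^{-i}<\eps_n/2$, and put
\[
\delta_n=2^{-i-n},\qquad\eps_{n+1}=2^{-i-2n}.
\]

\smallskip\noindent\emph{Step 1: Improving the flows.}
Let $\hat F_n^\theta$ be $F_n^\theta$ with its $i$th coordinate replaced by the function $x\mapsto x$. Then \eqref{eq:induct} holds for $\hat F_n^\theta$ with $\eps_n$ in place of $\eps_n/2$. Choose a disc $B$ in $U_n$ as in Proposition \ref{prop:stack}, with $2r+\pi r^2<2^{-n}$, and let $L'$ be the resulting constant. Put
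\[
\kappa_{n+1}=\frac{\eps_{n+1}\mu(B)}{100},\qquad H_{n+1}=\frac{L'}{\kappa_{n+1}},\qquad T=\frac{4H_{n+1}}{\eps_{n+1}}.
\]
Apply the proposition with this $T$ and with $\delta=\kappa_{n+1}<\delta_n$. We obtain a rational surface, with flows $\tilde\psi^\theta$, and maps $\tilde G^\theta$ with $\|\tilde G^\theta-G_n^\theta\|<4\eps_n$, such that
\begin{equation}\label{eq:open}
\begin{aligned}
\db_T(\varphi^\theta,\hat F_n^\theta;\tilde\psi^\theta,\tilde G^\theta)&<\delta_n&&(\theta\in D_n),\\
\mu\Big\{y:\int_0^{L'}1_B(\tilde\psi^\theta_ty)\,dt=0\Big\}&<\kappa_{n+1}&&(\theta\in\PP).
\end{aligned}
\end{equation}
These inequalities survive uniformly small changes of the flows.

\smallskip\noindent\emph{Step 2: Shrinking the barrier.}
Apply Proposition \ref{prop:small} to the barrier $U_n\setminus\overline B$ of the new surface, so that \eqref{eq:open} is preserved. We obtain a barrier $W$ with $\sh(W)<2^{-n}$. The disc $B$ has not been touched. So $W\cup B$ is a barrier, with closure in $U_n$ and with shadow less than $2\cdot2^{-n}$.

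\smallskip\noindent\emph{Step 3: Fixing the topology.}
Choose a compact subsurface $Y_n$ which contains $C_n$ in its interior and is disjoint from $\overline{W\cup B}$. Every component of $Y_n$ has boundary, because a barrier meets every component of the surface. Just outside each boundary circle of $Y_n$, choose a small disc with closure in $U_n\setminus(Y_n\cup\Sigma)$. Adding these discs to $W\cup B$ gives a barrier $W'$, and we may assume that $\sh(W')<3\cdot2^{-n}$.

Exchanging two short horizontal slits in different discs joins these discs. Exchanging two slits in the same disc creates a handle. By such exchanges we join all the discs together and create at least one handle. We take the slits rational, and so short that \eqref{eq:open} still holds. Call the resulting surface $S_{n+1}$.

In $S_{n+1}$ there is a compact connected set $Z_n\subset U_n\setminus\Sigma$, made of $\partial Y_n$ and finitely many circular arcs, which contains two simple closed curves crossing exactly once. Put $U_{n+1}=W'\setminus Z_n$. By Lemma \ref{lem:barrier}, this is a barrier with shadow less than $3\cdot2^{-n}$. It contains almost all of $B$. Hence $\kappa_{n+1}\le\eps_{n+1}\mu(U_{n+1})/100$, and $U_{n+1}$ is $(\kappa_{n+1},H_{n+1})$-accessible by \eqref{eq:open}. Moreover $Y_n\cup Z_n$ is connected, and
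\begin{equation}\label{eq:nested}
C_n\subset\operatorname{int}Y_n\subset Y_n\cup Z_n\subset C_{n+1},\qquad Z_n\cap C_n=\emptyset.
\end{equation}

\smallskip\noindent\emph{Step 4: Copying back.}
Let $G_{n+1}^\theta$ be $\tilde G^\theta$ with coordinate number $i+n$ replaced by $\iota$. This is a change of size at most $\delta_n$, so
\[
\db_T(\varphi^\theta,\hat F_n^\theta;\psi^{n+1,\theta},G_{n+1}^\theta)<2\delta_n\qquad(\theta\in D_n).
\]
We have $2H_{n+1}/T=\eps_{n+1}/2$. So Lemma \ref{lem:copy} gives maps $F_{n+1}^\theta$, continuous in $\theta\in D_n$, which satisfy \eqref{eq:induct} at stage $n+1$, and for which $\|F_{n+1}^\theta-\hat F_n^\theta\|<2\delta_n$. For $\theta\in A_{n+1}$, let $F_{n+1}^\theta$ and $G_{n+1}^\theta$ be the same constant. This completes stage $n+1$.

\smallskip\noindent\emph{Step 5: The limit surface.}
No later surgery touches $Y_n$. By \eqref{eq:nested}, the increasing union $S=\bigcup_n\operatorname{int}Y_n$ is a connected flat surface, exhausted by the compact sets $C_n$. Its area is one, since $\mu(U_n)\to0$, and it contains the square $C_1$.

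The sets $Z_n$ are pairwise disjoint, so $S$ has infinite genus. The closure of each component of $S\setminus Y_n$ meets $\partial Y_n\subset Z_n$. Hence $(S\setminus Y_n)\cup Z_n$ is a connected set which avoids $C_n$, and so $S$ has one end. A closed trajectory would lie in some $C_n$, which is impossible because $U_n$ is a barrier.

Fix $\theta$ and a positive integer $k$. The points whose trajectory on $S_n$ stays in $C_n$ for $|t|\le k$ have measure at least $1-2k\sh(U_n)$, which tends to $1$. During that time they have the same trajectory on $S$. Therefore $S$ is almost complete, and $\psi^{n,\theta}\to\psi^\theta$.

\smallskip\noindent\emph{Step 6: The isomorphisms.}
Fix $\theta\in A_k$, let $n\ge k$, and omit $\theta$ from the notation. We have
\[
\|F_{n+1}-F_n\|<\eps_n,\qquad\|G_{n+1}-G_n\|<5\eps_n,\qquad\eps_{n+1}\le\delta_n/2\le\eps_n/8.
\]
So $F_n$ and $G_n$ converge to maps $F$ and $G$. Also $H_n\ge1/\kappa_n\to\infty$. By \eqref{eq:induct} and Lemma \ref{lem:dbar}, it follows that $\db_T(\varphi,F;\psi,G)=0$ for every $T$.

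Finally,
\[
\|F-\hat F_n\|\le2\delta_n+2\eps_{n+1}\le3\cdot2^{-i_n-n},\qquad\|G-G_{n+1}\|\le10\cdot2^{-i_n-2n}.
\]
Thus coordinate $i_n$ of $F$ is within $3\cdot2^{-n}$ of the function $x\mapsto x$ in $L^1$. Likewise, coordinate $i_n+n$ of $G$ is within $10\cdot2^{-n}$ of $\iota$. These coordinates converge almost everywhere to injective functions, so $F$ and $G$ are one-to-one outside null sets. By Lemma \ref{lem:dbar}(4), the flows $\varphi^\theta$ and $\psi^\theta$ are isomorphic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK}
D.~V. Anosov and A.~B. Katok.
\newblock New examples in smooth ergodic theory. Ergodic diffeomorphisms.
\newblock {\em Trans. Moscow Math. Soc.}, 23:1--35, 1970.

\bibitem{AOW}
P.~Arnoux, D.~S. Ornstein, and B.~Weiss.
\newblock Cutting and stacking, interval exchanges and geometric models.
\newblock {\em Israel J. Math.}, 50:160--168, 1985.

\bibitem{DHV}
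V.~Delecroix, P.~Hubert, and F.~Valdez.
\newblock {\em Infinite translation surfaces in the wild}.
\newblock arXiv:2403.05424, 2024.

\bibitem{Falconer}
K.~J. Falconer.
\newblock Sets with prescribed projections and Nikodym sets.
\newblock {\em Proc. London Math. Soc. (3)}, 53:48--64, 1986.

\bibitem{FU}
K.~Fr\k{a}czek and C.~Ulcigrai.
\newblock Non-ergodic $\mathbb Z$-periodic billiards and infinite translation surfaces.
\newblock {\em Invent. Math.}, 197:241--298, 2014.

\bibitem{Gordillo}
E.~Gordillo.
\newblock On mixing flows on finite area translation surfaces.
\newblock arXiv:2508.19139, 2025.

\bibitem{Katok}
A.~Katok.
\newblock Interval exchange transformations and some special flows are not mixing.
\newblock {\em Israel J. Math.}, 35:301--310, 1980.

\bibitem{Keane}
M.~Keane.
\newblock Contractibility of the automorphism group of a nonatomic measure space.
\newblock {\em Proc. Amer. Math. Soc.}, 26:420--422, 1970.

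\bibitem{KMS}
S.~Kerckhoff, H.~Masur, and J.~Smillie.
\newblock Ergodicity of billiard flows and quadratic differentials.
\newblock {\em Ann. of Math. (2)}, 124:293--311, 1986.

\bibitem{Lind}
D.~A. Lind.
\newblock Locally compact measure preserving flows.
\newblock {\em Advances in Math.}, 15:175--193, 1975.

\bibitem{LT}
K.~Lindsey and R.~Trevi\~no.
\newblock Infinite type flat surface models of ergodic systems.
\newblock {\em Discrete Contin. Dyn. Syst.}, 36:5509--5553, 2016. arXiv:1406.4807.

\bibitem{Lorentz}
G.~G. Lorentz.
\newblock A problem of plane measure.
\newblock {\em Amer. J. Math.}, 71:417--426, 1949.

\bibitem{Masur}
H.~Masur.
\newblock Closed trajectories for quadratic differentials with an application to billiards.
\newblock {\em Duke Math. J.}, 53:307--314, 1986.

\bibitem{Ornstein}
D.~S. Ornstein.
\newblock {\em Ergodic theory, randomness, and dynamical systems}.
\newblock Yale University Press, New Haven, 1974.

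\bibitem{Rudolph}
D.~Rudolph.
\newblock A two-valued step coding for ergodic flows.
\newblock {\em Math. Z.}, 150:201--220, 1976.

\bibitem{Trevino1}
R.~Trevi\~no.
\newblock On the ergodicity of flat surfaces of finite area.
\newblock {\em Geom. Funct. Anal.}, 24:360--386, 2014.

\bibitem{Trevino2}
R.~Trevi\~no.
\newblock Flat surfaces, Bratteli diagrams, and unique ergodicity \`a la Masur.
\newblock arXiv:1604.03572, 2016.

\bibitem{Zorich}
A.~Zorich.
\newblock Flat surfaces.
\newblock In {\em Frontiers in number theory, physics, and geometry I}, pages 437--583. Springer, Berlin, 2006.

\end{thebibliography}

\end{document}
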